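\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{main}{Main Theorem}
\newtheorem*{mainone}{Main Theorem, first part}
\newtheorem*{emb}{Embedding Version}
\newtheorem*{cor}{Corollary}
\newtheorem*{restr}{Restriction Lemma}
\newtheorem*{height}{Height Lemma}
\newtheorem*{lifting}{Lifting Lemma}
\newtheorem*{key}{Key Lemma}
\newtheorem*{recog}{Recognition Lemma}
\newtheorem*{parity}{Parity Lemma}
\newtheorem*{twist}{Twisting Lemma}
\newtheorem*{obstr}{Obstruction Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathbb L}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Add}{Add}

\title{Small forcing can increase\\ the degree of strongness}
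\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cardinal $\kappa$ that is not $\lambda$-strong can become $\lambda$-strong after small forcing. This answers a question of Hamkins and Woodin. For it to happen, $\lambda$ must have uncountable cofinality and the forcing must add a branch to a tree of height $\cof(\lambda)$ that had none. Whenever $\kappa$ is $\lambda$-strong and $\omega<\cof(\lambda)<\kappa$, there is a forcing extension in which $\kappa$ is not $\lambda$-strong and this necessary condition is also sufficient.
\end{abstract}

By the Levy--Solovay Theorem \cite{LS}, a forcing notion $\P$ of size less than $\kappa$ can neither create nor destroy the measurability of $\kappa$. Hamkins and Woodin \cite{HW} proved the same for strong and Woodin cardinals, and their proof is local: if $\lambda$ is a successor ordinal, or a limit ordinal of cofinality above $|\P|^+$, then every natural $\lambda$-strongness embedding of the extension lifts one from the ground model. Hamkins later extended this to gap forcing \cite{H01} and to extensions with the approximation and cover properties \cite{H03}. These theorems also rely on closure properties of the embedding, and they do not reach the limit ordinals of cofinality at most $|\P|$. Hamkins and Woodin raised two problems about such $\lambda$. They asked whether small forcing can make a cardinal $\lambda$-strong that was not so before, and they suggested that a Cohen real might create a natural strongness embedding that is not a lift. Here we solve both problems. What matters is the effect of the forcing on trees of height $\cof(\lambda)$.

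All branches in this paper are cofinal. Say that a forcing extension \emph{adds a new branch at $\mu$} if some ground model tree of height $\mu$ acquires a branch not in the ground model, and that it \emph{adds a first branch at $\mu$} if this happens to a tree having no branch in the ground model.

\begin{main}
Suppose that $\lambda>\kappa$ is a limit ordinal of cofinality $\mu$.
\begin{enumerate}
\item If $\kappa$ is $\lambda$-strong in a small forcing extension $V[g]$ but not in $V$, then $\mu>\omega$ and $g$ adds a first branch at $\mu$.
\item If $\kappa$ is $\lambda$-strong and $\omega<\mu<\kappa$, then there is a forcing extension $V^*$ in which $\kappa$ is ${<}\lambda$-strong but not $\lambda$-strong, and such that $\kappa$ is $\lambda$-strong in a small forcing extension $V^*[g]$ if and only if $g$ adds a first branch at $\mu$ over $V^*$.
\end{enumerate}
\end{main}

\begin{emb}
Suppose that $\lambda>\kappa$ is a limit ordinal of cofinality $\mu$.
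\begin{enumerate}
\item If the small forcing extension $V[g]$ adds no new branch at $\mu$, then every natural $\lambda$-strongness embedding of $V[g]$ lifts one definable in $V$.
\item If $\kappa$ is $\lambda$-strong and $\omega\le\mu<\kappa$, then there is a forcing extension $V^*$ in which $\kappa$ is $\lambda$-strong, and such that every small forcing extension $V^*[g]$ adding a new branch at $\mu$ has a natural $\lambda$-strongness embedding that lifts no embedding definable in $V^*$.
\end{enumerate}
\end{emb}

In both theorems $V^*$ has no new $\mu$-sequences of ordinals, and it can be made to agree with $V$ up to any prescribed rank below $\kappa$. The large cardinal hypothesis is clearly optimal. So is the bound $\mu<\kappa$, since forcing of size less than $\mu$ adds no new branch at $\mu$.

\begin{cor}
Countable forcing never changes the degree of strongness of a cardinal, but forcing of size $\aleph_1$ can. If $\kappa$ is $(\kappa+\omega_1)$-strong, then there is a forcing extension in which it is not, but in which it becomes $(\kappa+\omega_1)$-strong again after collapsing $\omega_1$, and also after forcing with a Suslin tree.
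\end{cor}

Let us fix the terminology. Forcing is \emph{small} if it has size less than $\kappa$, and we then take it to lie in $V_\kappa$. For $\lambda>\kappa$, a \emph{$\lambda$-strongness embedding} is an elementary $j:V\to M$ with critical point $\kappa$ such that $V_\lambda\subseteq M$ and, as is customary, $j(\kappa)\ge\lambda$. One can make this inequality strict by following $j$ with the ultrapower by a measure on $j(\kappa)$. The embedding is \emph{natural} if every element of $M$ is $j(f)(v)$ for some $f\in V$ and $v\in V_\lambda^{<\omega}$. When $\lambda$ is a limit ordinal we may take $v\in V_\lambda$. A poset is \emph{$\rho$-closed} if descending sequences of length less than $\rho$ have lower bounds.

A \emph{tree} is a sequence of disjoint levels $T_\alpha$ with commuting restriction maps $t\mapsto t\res\alpha$, and a \emph{branch} is a coherent choice of a node on every level. For an example, let $\mu$ be regular and uncountable, let $T_\alpha$ consist of the finite increasing sequences from $\mu$ whose last entry is the only one that is at least $\alpha$, and restrict by truncation. A branch amounts to an $\omega$-sequence cofinal in $\mu$. Thus the collapse of $\mu$ to $\omega$ always adds a first branch at $\mu$.

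We need a few general facts about strongness embeddings. An \emph{$\alpha$-extender} is a system $E=\langle E_v\mid v\in V_\alpha^{<\omega}\rangle$ derived from an $\alpha$-strongness embedding $j$ by putting $E_v=\{X\subseteq V_\kappa^{|v|}\mid v\in j(X)\}$. The ultrapower by $E$ is a natural $\alpha$-strongness embedding, and $j$ factors through it by a map fixing $V_\alpha$ pointwise. If $\alpha$ is a successor ordinal, then $\Ult(V,E)$ is closed under $\kappa$-sequences. Small forcing preserves $\lambda$-strongness, since embeddings lift through it. All this is in \cite{HW}.

We also use two results of Hamkins \cite[Corollary 8 and Lemma 13]{H03}. For regular uncountable $\delta$, an extension $V\subseteq V[G]$ has the \emph{$\delta$-cover property} if each subset of $V$ in $V[G]$ of size less than $\delta$ is contained in a set of size less than $\delta$ in $V$. It has the \emph{$\delta$-approximation property} if a set $X\subseteq V$ in $V[G]$ belongs to $V$ whenever $X\cap a\in V$ for all $a\in V$ of size less than $\delta$ in $V$. The first result is this: if a set forcing extension has both properties, and $i:V[G]\to\bar N$ is a definable embedding with critical point above $\delta$ and $\bar N^\delta\subseteq\bar N$ in $V[G]$, then $i\res V$ is an elementary embedding of $V$ into $\bar N\cap V$ which is definable in $V$. The second is that nontrivial forcing of size at most $\delta$, followed by possibly trivial $\delta^+$-closed forcing, has the $\delta^+$-approximation and cover properties.

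\begin{restr}
Suppose that $V\subseteq V[G]$ has the $\delta$-approximation and cover properties, where $\delta<\kappa$. Let $j$ be a $\lambda$-strongness embedding of $V[G]$, with $\lambda$ a limit ordinal, and let $N=\bigcup_\beta j(V_\beta)$. Then $N_\lambda=V_\lambda$, and for each successor ordinal $\alpha$ between $\kappa$ and $\lambda$, the system $E^\alpha$ given by
\[E^\alpha_v=\{X\in V\mid X\subseteq V_\kappa^{|v|}\text{ and }v\in j(X)\}\qquad(v\in V_\alpha^{<\omega})\]
is an $\alpha$-extender of $V$.
\end{restr}

\begin{proof}
Factor $j=k\circ i$, where $i:V[G]\to\bar N$ is a natural $\alpha$-strongness embedding and $k$ fixes $V[G]_\alpha$ pointwise. Since $\bar N$ is closed under $\kappa$-sequences, $i\res V:V\to\bar N\cap V$ is definable in $V$. It is an $\alpha$-strongness embedding there, and $E^\alpha$ is derived from it. For $x\in V[G]_\alpha$ we have $x\in j(V_\kappa)$ if and only if $x\in i(V_\kappa)$, if and only if $x\in V$. So $N_\alpha=V_\alpha$.
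\end{proof}

We can now prove the first part of the Main Theorem, for a wider class of extensions. The argument for countable cofinality adapts the familiar method of witnessing the ill-foundedness of a small family of towers of measures all at once; compare \cite{St}.

\begin{mainone}
Suppose that $V\subseteq V[G]$ has the $\delta$-approximation and cover properties, where $\delta<\kappa$, and that $\lambda>\kappa$ is a limit ordinal of cofinality $\mu$ in $V$. If $\kappa$ is $\lambda$-strong in $V[G]$ but not in $V$, then $\mu>\omega$ and $G$ adds a first branch at $\mu$.
\end{mainone}

\begin{proof}
Let $j$, $N$ and $E^\alpha$ be as in the lemma. In $V$, fix successor ordinals $\langle\lambda_\beta\mid\beta<\mu\rangle$ above $\kappa$ increasing to $\lambda$, and form the \emph{extender tree}, whose $\beta$th level consists of all $\lambda_\beta$-extenders. The $E^{\lambda_\beta}$ form a branch through it in $V[G]$.

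Along any branch the ultrapowers of $V$ form a directed system, in which the maps out of the $\beta$th model fix $V_{\lambda_\beta}$ pointwise. If the branch is in $V$ and the direct limit is well-founded, then we obtain a $\lambda$-strongness embedding in $V$. So every branch in $V$ has an ill-founded limit. When $\mu>\omega$ the limit is automatically well-founded, so the extender tree has no branch in $V$, as required.

Suppose toward a contradiction that $\mu=\omega$. By the cover property, there is in $V$ a subtree of size less than $\kappa$ containing every $E^{\lambda_n}$. Index it by a tree $T\in V_\kappa$, and write $M_t$ for the ultrapower at the node $t$ and $k_{st}:M_s\to M_t$ for the factor maps. Let $[t]\in V_\kappa$ be the set of branches of $T$ in $V$ that pass through $t$. For each branch $b\in V$ choose ordinals $\eta^b_n$ with
\[k_{b(n)\,b(n+1)}(\eta^b_n)>\eta^b_{n+1}\quad\text{for all }n.\]
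(Ill-foundedness gives descent along a subsequence of the models; multiply by $\omega$ and add finite ordinals to fill the gaps.) For $t\in T_n$, the function $e_t:b\mapsto\eta^b_n$ on $[t]$ belongs to $M_t$, by closure under $\kappa$-sequences. Since $k_{st}$ fixes $V_\kappa$ pointwise, we have $k_{st}(e_s)(b)>e_t(b)$ whenever $t$ is an immediate successor of $s$ and $b\in[t]$.

Now let $\langle t_n\mid n<\omega\rangle\in V[G]$ be the branch given by $j$. Its direct limit $M^*$ embeds into $N$, so we may take it to be transitive, and $M^*_\kappa=V_\kappa$. Let $e_n\in M^*$ be the image of $e_{t_n}$. Then $e_n$ maps $[t_n]$ into the ordinals, and $e_{n+1}(b)<e_n(b)$ for $b\in[t_{n+1}]$. Fix an ordinal bounding all these values. By the absoluteness of well-foundedness, $M^*$ contains a sequence $\langle(t'_n,e'_n)\mid n<\omega\rangle$ with the same properties. The $t'_n$ form a branch $b\in M^*_\kappa=V_\kappa$. Hence $b\in[t'_n]$ for every $n$, and the ordinals $e'_n(b)$ descend forever, a contradiction.
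\end{proof}

The first part of the Embedding Version follows as well. If $g$ is small and adds no new branch at $\mu$, then the branch $\langle E^{\lambda_\beta}\mid\beta<\mu\rangle$ lies in $V$. It remains to see that when $j$ is natural, $j\res V:V\to N$ is the ultrapower by the union of this branch, and for this we argue as in \cite{HW}. Any $x\in N$ is $j(\dot f_g)(\dot v_g)$ for some names $\dot f\in V$ and $\dot v\in V_\lambda$, and some $p\in g$ forces this over $N$. For a name $\sigma\in V_\kappa$, let $\bar f(\sigma)$ be the $y$, if any, for which $p\Vdash\dot f(\sigma)=\check y$. Then $\bar f\in V$ and $x=j(\bar f)(\dot v)$.

\medskip

We turn to the construction of $V^*$. The plan is to force so that the shape of a certain tree can be recognized from the sets of rank below $\lambda$, although its nodes cannot be told apart. Below $\kappa$ we use trees having a branch. At $\kappa$ we use a tree having none, so that no $\lambda$-strongness embedding can exist. After suitable small forcing, however, the tree at $\kappa$ becomes isomorphic to the one that $j$ predicts, and $j$ lifts.

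For the rest of the paper, assume that $\kappa$ is $\lambda$-strong, where $\lambda>\kappa$ is a limit ordinal of cofinality $\mu<\kappa$, and let $\theta=\beth_\lambda$. A transitive model of set theory contains $V_\lambda$ if and only if it contains all bounded subsets of $\theta$, if and only if it contains $H_\theta$. The beth numbers with limit index enumerate the uncountable strong limit cardinals. So $\beth_\lambda$ is unchanged by any forcing that keeps $\kappa$ inaccessible and preserves the strong limit cardinals up to $\theta$ above it.

We use Easton's lemma in the following form: if $\rho$ is regular, one poset has size less than $\rho$ and another is $\rho$-closed, then generics for the two are mutually generic, and the first adds all the sequences of ordinals of length less than $\rho$ that the product adds. The next two lemmas are variations on standard arguments; see \cite{Cu} for the lifting technique.

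\begin{height}
There are a natural $\lambda$-strongness embedding $j:V\to M$ and a function $\ell:\kappa\to\kappa$ with $j(\ell)(\kappa)=\lambda$.
\end{height}

\begin{proof}
Choose a $\lambda$-strongness embedding $j:V\to M$ with $j(\kappa)>\lambda$ as small as possible. The ill-foundedness of an ultrapower by a system of measures on $V_\kappa$ is always witnessed by functions into $\kappa^+$, as one sees by collapsing the ranges of any witnessing functions. Since $V$ and $M$ have the same $H_{\kappa^+}$, such a system in $M$ has a well-founded ultrapower over $M$ just in case it does over $V$, and the two ultrapowers agree on the image of $V_\kappa$. For $\kappa<\alpha<\lambda$, the $\alpha$-extender derived from $j$ lies in $V_\lambda\subseteq M$, so $\kappa$ is $\alpha$-strong in $M$. If $\kappa$ were $\lambda$-strong in $M$, this would be witnessed there by an extender with seeds in $V_\lambda\cup\{\lambda\}$ that moves $\kappa$ above $\lambda$. It would move $\kappa$ below $j(\kappa)$, which is inaccessible in $M$, contrary to minimality.

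So let $\ell(\gamma)$ be the least $\alpha>\gamma$ such that $\gamma$ is not $\alpha$-strong, if there is one below $\kappa$, and $0$ otherwise. Then $j(\ell)(\kappa)=\lambda$. This remains true when we pass to the natural factor of $j$, since the hull that we collapse contains $\lambda+1$.
\end{proof}

Given such $j$ and $\ell$, and a cardinal $\delta<\kappa$, call $\gamma$ \emph{active} if it is inaccessible, above $\delta$ and closed under $\ell$. Suppose that each active $\gamma<\kappa$ is assigned a $\gamma^+$-closed poset $\Q_\gamma$, of rank below the least inaccessible above $\gamma$ and $\ell(\gamma)$. Let $\E$ be their Easton support product, and let $\Q$ be a $\kappa^+$-closed poset. Then $\E$ has size $\kappa$ and $\E\times\Q$ is $\delta^+$-closed. By factoring at active cardinals, one sees that $\E\times\Q$ keeps $\kappa$ inaccessible, and that every bounded subset of $\kappa$ it adds is added by a proper initial segment of $\E$. Since $\kappa$ is active in $M$, we have
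\[j(\E)=\E\times\Q^M\times\R,\]
where $\Q^M$ is the factor at $\kappa$, and $\R$ is closed in $M$ up to the least inaccessible of $M$ above $\lambda$. Let
\[X=\{j(f)(\kappa)\mid f\in V\}.\]
This is an elementary substructure of $M$, closed under $\kappa$-sequences, which contains $\lambda$, $\Q^M$, $\R$ and the range of $j$.

\begin{lifting}
Let $G\times H\subseteq\E\times\Q$ be $V$-generic, and suppose that $(2^\kappa)^V$ has size $\kappa^+$ in $V[H]$. In any forcing extension of $V[G][H]$ containing an $M$-generic filter $H'\subseteq\Q^M$, the embedding lifts to $j:V[G][H]\to M[j(G)][j(H)]$, with $j(G)$ of the form $G\times H'\times K$.
\end{lifting}

\begin{proof}
For $f:V_\kappa\to V_{\kappa+1}$ in $V$, let $D_f$ be the intersection of all $j(f)(v)$, for $v\in V_\lambda$, that are dense open in $\R$. By the closure of $\R$ this is dense open, and it belongs to $X$. Every dense open subset of $\R$ in $M$ includes some $D_f$. In $V[H]$ there are $\kappa^+$ many $f$, and $X$ is still closed under $\kappa$-sequences. So we can build a descending $\kappa^+$-sequence in $X\cap\R$ meeting every $D_f$, and it generates an $M$-generic filter $K$.

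Similarly, $j``H$ generates an $M$-generic filter $j(H)\subseteq j(\Q)$. Indeed, a dense open set in $M$ is $j(f)(v)$, where $f$ maps $V_\kappa$ to dense open subsets of $\Q$, and $H$ meets the intersection of these. By Easton's lemma in $M$, the filters $G$, $H'$, $K$ and $j(H)$ are mutually generic. Since $j$ fixes each condition of $G$, the embedding lifts.
\end{proof}

Our first use of this is preparatory. Fix a regular $\delta_0<\kappa$ above $\mu$ and above the size of the rank initial segment that is to be preserved. Take $\delta=\delta_0$, $\Q_\gamma=\Add(\gamma^+,1)$ and $\Q=\Add(\kappa^+,1)=\Q^M$, and apply the lemma with $H'=H$. Every bounded subset of $\theta$ in $V[G][H]$ has a name in $H_\theta\subseteq M$. So in this extension, which we call $V_0$, the cardinal $\kappa$ is $\lambda$-strong and $2^\kappa=\kappa^+$. Next add a Cohen subset $c\subseteq\delta_0$. From now on we write $V$ for $V_0[c]$, we let $\delta$ be the size of this Cohen forcing, and we choose $j$ and $\ell$ afresh in $V$.

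Any $\delta^+$-closed extension of $V$ has the $\delta^+$-approximation and cover properties over $V_0$. Applying the Restriction Lemma over $V_0$ and then adjoining $c$, which is fixed by embeddings with critical point $\kappa$, we obtain the following.
\begin{itemize}
\item[$(*)$] If $i$ is a $\lambda$-strongness embedding of a $\delta^+$-closed forcing extension of $V$, and $N=\bigcup_\beta i(V_\beta)$, then $N_\lambda=V_\lambda$.
\end{itemize}

\medskip

Next we describe the forcing that records the shape of a tree. It uses Cohen forcing as computed in inner models, a subject studied by Reitz \cite{Re}. With $3\xi$ denoting the ordinal product $3\cdot\xi$, put
\[\rho_\xi=(\beth_{3\xi+1})^+\qquad\text{and}\qquad\nu_\xi=(\beth_{3\xi+2})^+.\]
Let $A$ be a tree whose levels $A_\xi$ are indexed by an interval of ordinals beginning at an inaccessible $\gamma$, with $|A_\xi|\le\beth_{3\xi+1}$. Let $\L_\xi$ be the full support product of the posets $2^{<\rho_\eta}$ for $\gamma\le\eta\le\xi$. A \emph{term} of level $\xi$ is an $\L_\xi$-name in $H_{\nu_\xi}$ that is forced to be an element of $2^{<\nu_\xi}$. As $|\L_\xi|<\nu_\xi$, every name for such an element is equivalent to a term.

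A condition in $\Q(A)$ assigns to every node $a\in A_\xi$, on every level $\xi$, a pair $(s_a,\tau_a)$, where $s_a\in2^{<\rho_\xi}$ and $\tau_a$ is a term of level $\xi$. There is no restriction on supports. Write $s_{\le a}=\langle s_{a\res\eta}\mid\gamma\le\eta\le\xi\rangle\in\L_\xi$. We put $(s',\tau')\le(s,\tau)$ if for every $a$,
\[s'_a\supseteq s_a\qquad\text{and}\qquad s'_{\le a}\Vdash\tau'_a\supseteq\tau_a,\]
and we write $\le^*$ if each inclusion $\tau'_a\supseteq\tau_a$ is forced by the trivial condition. If $p'\le p$, then $p'$ is equivalent to a condition $p''\le^*p$: replace $\tau'_a$ by a term naming $\tau'_a$ if this extends $\tau_a$, and $\tau_a$ otherwise. We refer to this as \emph{mixing}. The poset $\Q(A)$ is $\rho_\gamma$-closed. Under $\le^*$, its part on the levels from $\xi$ on is $\rho_\xi$-closed, and the terms of level $\xi$ are $\nu_\xi$-closed.

A generic filter gives each $a\in A_\xi$ a \emph{label} $x_a\in2^{\rho_\xi}$ and a \emph{pointer} $y_a\in2^{\nu_\xi}$. The filter is recovered from them as
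\[H(x,y)=\{(s,\tau)\mid s_a\subseteq x_a\text{ and }\tau_a[x_{\le a}]\subseteq y_a\text{ for all }a\},\]
where $\tau_a[x_{\le a}]$ is the value of $\tau_a$ under the generic $x_{\le a}$. The forcing is a two-step iteration. First, $x$ is generic for a full product of Cohen posets; in particular, $x_{a'}\in V[x_{\le a}]$ only if $a'$ is a restriction of $a$. Then $y$ is $V[x]$-generic for the poset of sequences $\langle\tau_a[x_{\le a}]\mid a\in A\rangle$ with $\langle\tau_a\mid a\in A\rangle\in V$, ordered coordinatewise. Any one coordinate $a\in A_\xi$ splits off from this poset as a factor $\Add(\nu_\xi,1)^{V[x_{\le a}]}$. Thus all proper initial segments of $y_a$ lie in $V[x_{\le a}]$.

Write $A\res\xi$ for the part of $A$ below level $\xi$, and similarly for conditions and filters. The poset $\Q(A\res\xi)$ has size at most $\beth_{3\xi+1}<\rho_\xi$, and together with the labels of level $\xi$ it has size at most $\beth_{3\xi+2}<\nu_\xi$. By mixing, $\Q(A)$ is a projection of the product of either of these posets with the remaining coordinates ordered by $\le^*$. So if $\gamma=\kappa$ and $G\times H\subseteq\E\times\Q(A)$ is generic, Easton's lemma gives the following.
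\begin{itemize}
\item[$(**)$] Every sequence of ordinals in $V[G][H]$ of length less than $\rho_\xi$ lies in $V[G][H\res\xi]$. Every one of length less than $\nu_\xi$ lies in $V[G][H\res\xi][\langle x_a\mid a\in A_\xi\rangle]$.
\end{itemize}

In the next two lemmas the trees begin at level $\kappa$ and have top level $\xi$, and $\nu=\nu_\xi$. The first lemma is modeled on the Key Lemma of \cite{H01}; see also \cite{Mi}.

\begin{key}
Suppose that $G\times H(x,y)\subseteq\E\times\Q(A)$ is $V$-generic and $a\in A_\xi$. Let $U_a=V[G][x][\langle y_{a'}\mid a'\ne a\rangle]$. If $z\in2^\nu$ belongs to $V[G][x,y]$ but not to $U_a$, then $x_{\le a}\in V[z\res i]$ for some $i<\nu$.
\end{key}

\begin{proof}
Write conditions as $(r,\sigma,\tau)$, where $\tau$ is the term at $a$, $\sigma$ lists the other terms of level $\xi$, and $r$ is everything else. There are fewer than $\nu$ possibilities for $r$. Suppose that $(r_0,\sigma_0,\tau_0)$ forces that $\dot z\in2^\nu$ is not in $U_a$. It suffices to find a stronger condition forcing the conclusion.

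Say that $r\le r_0$ \emph{splits below} $(\sigma,\tau)$ if there are $\sigma'\le^*\sigma$, terms $\tau^0,\tau^1\le^*\tau$ and $i<\nu$ such that $(r,\sigma',\tau^e)\Vdash\dot z(i)=e$ for $e=0,1$. Below any $(\sigma,\tau)\le^*(\sigma_0,\tau_0)$, some $r$ splits. For in an extension containing $(r_0,\sigma,\tau)$, the set $z$ is added by $y_a$ over $U_a$ and is forced to be new. So $\tau[x_{\le a}]$ has two extensions that force, over $U_a$, opposite values of some $z(i)$. Take terms for them and a condition $(r,\sigma')$ forcing this, and mix.

The set of $r$ splitting below $(\sigma,\tau)$ can only shrink as $(\sigma,\tau)$ is $\le^*$-strengthened. By $\nu$-closure, we may therefore strengthen $(\sigma_0,\tau_0)$ so that a single $r$ splits below all of its $\le^*$-extensions.

Enumerate $\L_\xi$ as $\langle l_\alpha\mid\alpha<\beta\rangle$ with $\beta<\nu$. We build in $V$ a $\le^*$-descending sequence $\langle(\sigma_\alpha,\tau_\alpha)\mid\alpha\le\beta\rangle$, taking lower bounds at limits. At step $\alpha$, let $\sigma_{\alpha+1}$, $\tau^0$, $\tau^1$ and $i_\alpha$ witness that $r$ splits below $(\sigma_\alpha,\tau_\alpha)$. Let $\tau_{\alpha+1}$ name $\tau^1$ if $l_\alpha$ is in the generic filter on $\L_\xi$, and $\tau^0$ otherwise. Then $(r,\sigma_\beta,\tau_\beta)$ forces, for every $\alpha<\beta$, that $\dot z(i_\alpha)=1$ exactly when $l_\alpha$ is in the filter given by $x_{\le a}$. The $i_\alpha$ are bounded in $\nu$, so we are done.
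\end{proof}

\begin{recog}
Suppose that $G\times H(x,y)$ and $G\times H(x',y')$ are $V$-generic for $\E\times\Q(A)$ and $\E\times\Q(B)$ respectively, and that $V[G][x,y]=V[G][x',y']$. Then for each $u\in B_\xi$ there is a unique $a\in A_\xi$ with $V[x_{\le a}]=V[x'_{\le u}]$.
\end{recog}

\begin{proof}
Let $U'_u$ be the model obtained by omitting the pointer $y'_u$, as in the Key Lemma. It does not contain $y'_u$. By $(**)$, it is closed under sequences of length less than $\nu$ in the common extension. In particular it contains $x$ and the part of $y$ below level $\xi$. If it contained $y_a$ for each $a\in A_\xi$, then since $|A_\xi|<\nu$ it would contain all of $y$, and hence $y'_u$. So $y_a\notin U'_u$ for some $a\in A_\xi$. The Key Lemma gives an $i<\nu$ with
\[x'_{\le u}\in V[y_a\res i]\subseteq V[x_{\le a}].\]
By symmetry, $x_{\le a}\in V[x'_{\le w}]$ for some $w\in B_\xi$. Then $x'_u\in V[x'_{\le w}]$, so $w=u$ and the two models are equal. Uniqueness follows from the mutual genericity of the labels.
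\end{proof}

\medskip

It remains to choose the trees. We use a parity device of the familiar kind that makes two structures locally but not globally isomorphic, as in \cite{CFI}. For inaccessible $\gamma>\mu$, let $T^\gamma$ be the disjoint union of the following trees of height $\mu$ in $V_\gamma$: those without a branch, if we are proving the Main Theorem, and all of them, if we are proving the Embedding Version. In either case $|T^\gamma|\le\gamma$, and every level of $T^\gamma$ is nonempty. For $\xi\ge\gamma$ let
\[S^\gamma_\xi=\{(e,t)\mid e\subseteq\xi,\ \ot(e)<\mu,\ t\in T^\gamma_{\ot(e)}\},\qquad (e,t)\res\eta=(e\cap\eta,\ t\res\ot(e\cap\eta)).\]
We tacitly tag nodes with their levels. Regard finite subsets of $S^\gamma_\xi$ as vectors over the two-element field, and extend the restriction maps linearly. For such a finite set $u$, let $\pi(u)$ be the set of those $e$ that occur an odd number of times as a first coordinate in $u$. The \emph{even tree} $B^\gamma$ has levels
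\[B^\gamma_\xi=\{u\in[S^\gamma_\xi]^{<\omega}\mid\pi(u)=\emptyset\}.\]
It has a branch, consisting of the zero vectors $0_\xi$. Let $B=B^\kappa\res\lambda$. Fix a cofinal $C\subseteq\lambda$ of order type $\mu$, and define the \emph{odd tree} $A$ by
\[A_\xi=\{u\in[S^\kappa_\xi]^{<\omega}\mid\pi(u)=\{C\cap\xi\}\}\qquad(\kappa\le\xi<\lambda).\]
These levels are nonempty and have size at most $\beth_{\xi+1}$, and the restriction maps respect both definitions. Note that $B$ does not depend on $C$, which need not be in $M$.

\begin{parity}
If $b$ is a branch of $T^\kappa$ in a forcing extension, then that extension has an isomorphism $\varphi:B\to A$ such that $\varphi\res\xi\in H_\theta^V$ for every $\xi<\lambda$, and such that $b$ can be read off from $\langle\varphi(0_\xi)\mid\kappa\le\xi<\lambda\rangle$. If $\mu>\omega$ and $T^\kappa$ has no branch in $V$, then $A$ has no branch in $V$.
\end{parity}

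\begin{proof}
Let $b_\xi=(C\cap\xi,\ b(\ot(C\cap\xi)))$, and put $\varphi(u)=u+\{b_\xi\}$ for $u\in B_\xi$. This is an isomorphism, and $\varphi\res\xi$ is determined by the single node $b_\xi$.

For the second claim, suppose that $\langle u_\xi\mid\kappa\le\xi<\lambda\rangle$ is a branch of $A$. The finite numbers $|u_\xi|$ are nondecreasing, so they are eventually constant, as $\mu>\omega$. From then on the restriction maps are bijections between the sets $u_\xi$, which therefore split into finitely many branches of $S^\kappa\res\lambda$. Each $u_\xi$ has an element with first coordinate $C\cap\xi$, so one of these branches has first coordinate $C\cap\xi$ for unboundedly many $\xi$. Its second coordinates determine a branch of $T^\kappa$.
\end{proof}

Now let $\Q_\gamma=\Q(B^\gamma\res\ell(\gamma))$ for active $\gamma<\kappa$, this being trivial if $\ell(\gamma)\le\gamma$. Let $\E$ be the Easton support product of these posets, let $G\times H\subseteq\E\times\Q(A)$ be $V$-generic with $H=H(x,y)$, and put
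\[V^*=V[G][H].\]
The forcing is $\delta^+$-closed, and by $(**)$ it preserves the strong limit cardinals between $\kappa$ and $\theta$. So $\beth_\lambda=\theta$ in $V^*$ and in its small extensions. The factor $\Q^M$ of $j(\E)$ at $\kappa$ consists of those conditions in $\Q(B)$ that belong to $M$. For $\xi<\lambda$, the poset $\Q(B\res\xi)$ lies in $H_\theta$ and is the same in $M$ as in $V$.

\begin{twist}
Suppose that $V^*[g]$ is a small, possibly trivial, forcing extension of $V^*$ in which $T^\kappa$ has a branch $b$. Then $j$ lifts to a natural $\lambda$-strongness embedding of $V^*[g]$. If $b\notin V^*$, then $j(G)\notin V^*$.
\end{twist}

\begin{proof}
We first find a master condition for $\Q^M$. Say that $p\in\Q^M$ \emph{reduces} a dense open set $D\subseteq\Q^M$ \emph{at} $\xi$ if
\[\{r\in\Q(B\res\xi)\mid r\cup p\res[\xi,\lambda)\in D\}\]
is dense in $\Q(B\res\xi)$. This property is inherited by $\le^*$-extensions of $p$. For $f:V_\kappa\to V_{\kappa+1}$ in $V$, let $D^*_f\in X$ be the set of $p$ that reduce $j(f)(v)$ at $\xi$ whenever $\kappa\le\xi<\lambda$, $v\in V_\xi$ and $j(f)(v)$ is dense open in $\Q^M$.

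The set $D^*_f$ is $\le^*$-dense. To see this, work in $M$ and list the triples $(\xi,v,r)$, with $\xi$ and $v$ as above and $r\in\Q(B\res\xi)$, in order of nondecreasing $\xi$. At the step for $(\xi,v,r)$, with current condition $p$, extend $r\cup p\res[\xi,\lambda)$ into $j(f)(v)$. By mixing, its part on $[\xi,\lambda)$ may be taken to be $\le^*p\res[\xi,\lambda)$; replace that part of $p$ with it. Each level $\eta$ is changed at fewer than $\rho_\eta$ steps. So we can take coordinatewise lower bounds at limit steps and at the end, and the final condition is in $D^*_f$.

Since $2^\kappa=\kappa^+$ and $X$ is closed under $\kappa$-sequences, there is in $V$ a $\le^*$-descending sequence $\langle p_\alpha\mid\alpha<\kappa^+\rangle$ in $X\cap\Q^M$ meeting every $D^*_f$. As $\rho_\kappa>\kappa^+$, it has a $\le^*$-lower bound $q=(s,\tau)$ in $\Q(B)$. This condition is in $V$, though it need not be in $M$.

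Now work in $V^*[g]$, with $\varphi:B\to A$ from the Parity Lemma. We carry the generic over to $B$ and place it below $q$, by defining for $u\in B$
\[x'_u=s_u\cat x_{\varphi(u)}\qquad\text{and}\qquad y'_u=\tau_u[x'_{\le u}]\cat y_{\varphi(u)}.\]
We claim that for each $\xi<\lambda$, the part of $(x',y')$ below level $\xi$ is $V$-generic for $\Q(B\res\xi)$. Since $\varphi\res\xi\in V$, we may identify $B\res\xi$ with $A\res\xi$, and we consider only these levels. Prefixing the $s_u$ is an isomorphism of the product of the label posets onto its part below $s$. So $x'$ is generic and $V[x']=V[x]$. Moreover, $x_{\le u}$ and $x'_{\le u}$ are computed from each other using $s$, so terms can be translated back and forth in $V$, for all $u$ at once. The poset that adds the pointers is therefore the same whether it is defined from $x$ or from $x'$. Prefixing the $\tau_u[x'_{\le u}]$ is an isomorphism of this poset onto its part below $\langle\tau_u[x'_{\le u}]\rangle_u$. So $y'$ is generic over $V[x']$, as claimed.

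Let $H'=H(x',y')\cap\Q^M$. It contains every $p_\alpha$. A dense open set $D\in M$ is $j(f)(v)$ for some $f$ and some $v\in V_\xi$ with $\kappa\le\xi<\lambda$, and so some $p_\alpha$ reduces $D$ at $\xi$. By the claim, there is $r$ in the filter on $\Q(B\res\xi)$ given by $(x',y')$ with $r\cup p_\alpha\res[\xi,\lambda)\in D$. This condition is in $H'$. So $H'$ meets every dense open set in $M$.

To see that $H'$ is a filter, note that it is closed upward. Given $p\in\Q^M$, the conditions that either extend $p$ or explicitly contradict it form a dense open set in $M$. Here an explicit contradiction is a node at which the labels are incompatible, or at which the terms are forced by the label part to be incompatible; for density, first lengthen all labels and terms beyond those of $p$. Two members of $H'$ cannot explicitly contradict each other, so any two have a common extension in $H'$.

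By the Lifting Lemma, $j$ lifts in $V^*[g]$ to $j:V^*\to M^*=M[j(G)][j(H)]$. The models $M^*$ and $V^*$ agree below rank $\kappa$, so $g$ is $M^*$-generic and $j$ lifts further to $j:V^*[g]\to M^*[g]$. The result is natural, because each element of $M^*[g]$ is the value of a name $j(f)(v)$. For $\xi<\lambda$, the filter $H\res\xi$ is computed from $H'\res\xi$, $q\res\xi$ and $\varphi\res\xi$, and the last two lie in $H_\theta^V\subseteq M$. So $H\res\xi\in M^*$. By $(**)$, the model $M^*$ contains every bounded subset of $\theta$ in $V^*$, and hence $M^*[g]$ contains every one in $V^*[g]$. Thus $j$ is a $\lambda$-strongness embedding.

Finally, $j(G)$ gives the labels $x'_{0_\xi}$. Comparing them with $x$ and $q$, which are in $V^*$, identifies the nodes $\varphi(0_\xi)$ and therefore $b$.
\end{proof}

\begin{obstr}
If $\mu>\omega$ and $T^\kappa$ has no branch in $V$, then $\kappa$ is not $\lambda$-strong in $V^*$.
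\end{obstr}

\begin{proof}
Suppose that $i:V^*\to N^*=N[i(G)][i(H)]$ is a $\lambda$-strongness embedding in $V^*$. Then $N^*$ and $V^*$ have the same bounded subsets of $\theta$, and by $(*)$ the models $N$ and $V$ have the same $H_\theta$. Let $\lambda'=i(\ell)(\kappa)$. Since $\kappa$ is active in $N$, the model $N^*$ is obtained from $N$ by a product of three factors: $\E$, with generic $G$; the poset $\Q(B^\kappa\res\lambda')$ of $N$, with a generic $H'=H(x',y')$; and a poset closed in $N$ up to the least inaccessible of $N$ above $\kappa$ and $\lambda'$. On the levels below $\lambda$, the even tree and the initial segments of its forcing are computed correctly in $N$.

First we show that $\lambda'\ge\lambda$. Otherwise, let $\xi=\max(\kappa,\lambda')<\lambda$. The poset for $H'$ is in $V$ and has size less than $\rho_\xi$, so $H'\in V[G][H\res\xi]$ by $(**)$. By Easton's lemma, every subset of $\rho_\xi$ in $N^*$ lies in $N[G][H']$. It has a name in $H_\theta^N\subseteq V$, and so it lies in $V[G][H\res\xi]$. This is false for the labels $x_a$ with $a\in A_\xi$.

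Now fix $\xi$ with $\kappa\le\xi<\lambda$. The filter $G\times H'\res(\xi+1)$ is $N$-generic, and hence $V$-generic, for $\E\times\Q(B\res(\xi+1))$. Each of $H\res(\xi+1)$ and $H'\res(\xi+1)$ is coded by a subset of $\nu_\xi$, and $\nu_\xi<\rho_{\xi+1}$. Applying $(**)$ in $V$ and in $N$, and using again that the relevant names lie in $H_\theta$, we get
\[V[G][H\res(\xi+1)]=V[G][H'\res(\xi+1)].\]
By the Recognition Lemma, there is a unique $a_\xi\in A_\xi$ with $V[x_{\le a_\xi}]=V[x'_{\le0_\xi}]$. For $\kappa\le\eta<\xi$ we have
\[x_{a_\eta}\in V[x'_{\le0_\eta}]\subseteq V[x'_{\le0_\xi}]=V[x_{\le a_\xi}],\]
and so $a_\eta=a_\xi\res\eta$. Thus the $a_\xi$ form a branch of $A$. This branch lies in $V^*$, because $H'$ does. It is determined by $\mu$ many of its nodes, so it lies in $V$, contrary to the Parity Lemma.
\end{proof}

We can now finish the proofs of the theorems.

\begin{proof}[Proof of the Main Theorem, second part]
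Here $T^\kappa$ is the union of the trees in $V_\kappa$ of height $\mu$ that have no branch, so it has none itself. By the Obstruction Lemma, $\kappa$ is not $\lambda$-strong in $V^*$. By the first part of the theorem, small forcing over $V^*$ can make it $\lambda$-strong only by adding a first branch at $\mu$.

Conversely, suppose that a small generic $g$ adds a branch to a tree $T\in V^*$ of height $\mu$ that has none in $V^*$. By the Twisting Lemma, it suffices to show that $T^\kappa$ has a branch in $V^*[g]$. Keeping only the nodes that some condition forces into the branch, we may assume that the nodes of $T$ form a bounded subset of $\kappa$. Then $T\in V[G\res\gamma]$ for some $\gamma<\kappa$. Take an $\E\res\gamma$-name $\dot T$ for it and a condition $p^*\in G\res\gamma$ forcing that $\dot T$ has no branch.

Define $T'\in V_\kappa$ as follows. Its $\alpha$th level consists of the sequences $\langle(p_\beta,t_\beta)\mid\beta\le\alpha\rangle$ such that the $p_\beta$ descend below $p^*$, and each $p_\beta$ forces that $t_\beta$ is on level $\beta$ of $\dot T$ and has the earlier $t_{\beta'}$ as its restrictions. Since $\E\res\gamma$ is $\mu^+$-closed, a branch of $T'$ in $V$ would yield a condition below $p^*$ forcing a branch of $\dot T$. So $T'$ is one of the trees making up $T^\kappa$.

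By closure again, sequences of at most $\mu$ ordinals or conditions from $V[G\res\gamma]$ lie in $V$, and any $\mu$ conditions in $G\res\gamma$ have a lower bound in $G\res\gamma$. So by recursion on levels we can choose for each $t\in T$ a condition $p(t)\in G\res\gamma$ that is below $p^*$ and below the conditions chosen for the proper restrictions of $t$, and that decides the level and the restrictions of $t$. The map sending $t\in T_\alpha$ to $\langle(p(t\res\beta),t\res\beta)\mid\beta\le\alpha\rangle$ carries the branch of $T$ to a branch of $T'$, as desired.

In particular, $\kappa$ is $\lambda$-strong after collapsing $\mu$ over $V^*$. By the Restriction Lemma it is therefore ${<}\lambda$-strong in $V^*$.
\end{proof}

\begin{proof}[Proof of the Embedding Version, second part]
Now $T^\kappa$ is the union of all trees of height $\mu$ in $V_\kappa$. It has a branch in $V$, so $\kappa$ is $\lambda$-strong in $V^*$ by the Twisting Lemma. Suppose that a small generic $g$ adds a new branch at $\mu$ over $V^*$. As before, we may assume that the nodes of the tree are ordinals below some $\eta<\kappa$. The branch is then a function from $\mu$ to $\eta$, not in $V^*$, whose proper initial segments are in $V^*$ and hence in $V$. It gives a branch $b\notin V^*$ of the tree $\eta^{<\mu}$ of $V$, which is part of $T^\kappa$. The Twisting Lemma provides a natural $\lambda$-strongness embedding $j$ of $V^*[g]$ with $j(G)\notin V^*$. So $j\res V^*$ is not definable in $V^*$.
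\end{proof}

A Cohen real is a new branch at $\omega$. So when $\cof(\lambda)=\omega$, this confirms the suggestion of Hamkins and Woodin: a Cohen real can create a natural $\lambda$-strongness embedding that is not a lift. It cannot create a $\lambda$-strong cardinal, as we now record.

\begin{proof}[Proof of the Corollary]
Countable forcing adds no new branch at an uncountable regular $\mu$, since a single condition decides unboundedly many nodes of any branch. By the first part of the Main Theorem, it therefore creates no $\lambda$-strong cardinal for any limit $\lambda$, and the successor case is in \cite{HW}.

For the rest, first add a Cohen real, so that there is a Suslin tree by Shelah's theorem \cite{Sh}. Then apply the second part of the Main Theorem with $\lambda=\kappa+\omega_1$, preserving $V_{\omega+5}$ so that the tree remains Suslin. Both this tree and the collapse of $\omega_1$ add a first branch at $\omega_1$.
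\end{proof}

\end{document}
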